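\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\makeatletter
\def\paragraph{\@startsection{paragraph}{4}\z@{.5\linespacing\@plus.7\linespacing}{-.5em}{\normalfont\itshape}}
\makeatother

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\uhat}{{\widehat{u}}}
\newcommand{\hH}{h_{\mathrm{Haar}}}
\newcommand{\Ad}{\mathrm{Ad}}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Nr}{Nr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
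\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Idempotents and Periodic Torus Orbits]{Traces of Idempotents and the Entropy of Periodic Torus Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{1}

\begin{abstract}
We give a short proof of Khayutin's lower bound for the entropy of limits of packets of periodic torus orbits on groups isogenous to an inner form of $\mathbf{PGL}_n$ over a number field.

The proof applies the product formula to one product of traces. Its denominators are bounded at all places by one determinant identity, and no invariant theory is needed. Two hypotheses of the original theorem disappear: the orders need not be maximal, and nothing is assumed at the places where the algebra ramifies.
\end{abstract}

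\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
The inner product of two integral points on a sphere is an integer, so distinct points cannot be very close. Linnik's ergodic method \cite{Linnik} starts from this observation. Einsiedler, Lindenstrauss, Michel and Venkatesh \cite{ELMV09,ELMV12} recast the method in terms of entropy: if a collection of periodic torus orbits is well separated and has large volume, then its limits have large entropy. For split tori in higher rank they obtained a lower bound governed by the smallest root \cite[Theorem 3.1]{ELMV09}.

Khayutin \cite{Kh} proved a bound proportional to the entropy of the Haar measure, for tori with a $2$-transitive Galois group. He forms the quotient of the group by the torus on both sides, in the sense of geometric invariant theory. He finds $n!$ generators of its coordinate ring, studies their relations and Galois conjugates, and bounds their denominators by separate arguments at the split, ramified and archimedean places. Wieser and Yang \cite{WY} adapted this method to quartic fields with a quadratic subfield.

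For the algebra $\mathbf{M}_n$ over $\mathbb{Q}$ and totally real fields, equidistribution itself is known in degrees $2$ and $3$ \cite{Duke,ELMV11}, and for most fields of a given prime degree \cite{LTZ}. Recent preprints \cite{OAI} treat all fields of prime degree and primitive fields of degrees $4$ and $6$, allowing non-maximal orders in the prime and quartic cases. These results use other methods. They do not cover the range of degrees, base fields and algebras in Khayutin's theorem, which we prove here in full.

\subsection{Homogeneous toral sets and packets}
Let $\F$ be a number field with adele ring $\A$, and let $B$ be a central simple $\F$-algebra of degree $n\geq2$. Let $\G$ be a quotient of $\mathbf{SL}_1(B)$ by a central $\F$-subgroup, so that there are isogenies
\[
\mathbf{SL}_1(B)\to\G\to\mathbf{PGL}_1(B).
\]
A maximal $\F$-anisotropic torus $\T<\G$ is the centralizer of a subfield $\K\subset B$ of degree $n$ over $\F$. The group $[\T]=\T(\F)\backslash\T(\A)$ is compact, and we write $m_\T$ for its Haar probability measure. For $g\in\G(\A)$ the set
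\[
Y=\G(\F)\T(\A)g\subset\G(\F)\backslash\G(\A)
\]
is a \emph{homogeneous toral set}. It has a discriminant $D=\prod_uD_u$, recalled in \S\ref{sec:disc}.

Fix a finite set of places $S$ containing the archimedean ones, and put $G_S=\prod_{u\in S}\G(\F_u)$. Fix a compact open subgroup $K^S$ of the adelic points of $\G$ away from $S$, and assume as in \cite{Kh} that $\G(\A)=\G(\F)G_SK^S$. With $\Gamma=\G(\F)\cap K^S$ we have
\[
X\coloneqq\Gamma\backslash G_S=\G(\F)\backslash\G(\A)/K^S.
\]
The image of $Y$ in $X$ is a \emph{packet}. Its \emph{packet measure} is the image of $m_\T$ under $t\mapsto\G(\F)tgK^S$.

\subsection{Main Theorem}
Fix a place $\uhat\in S$ and a maximal torus $\mathbf{H}<\G_{\F_\uhat}$, and put $H=\mathbf{H}(\F_\uhat)$. We call $Y$ \emph{$H$-invariant} if $g_\uhat^{-1}\T g_\uhat=\mathbf{H}$. We say that $Y$ satisfies the \emph{Galois condition} if $\Gal(\overline\F/\F)$ acts $2$-transitively on the $n$ embeddings of $\K$ in $\overline\F$ over $\F$.

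\begin{theorem}\label{thm:main}
Let $Y_i$ be $H$-invariant homogeneous toral sets that satisfy the Galois condition and have discriminants $D_i\to\infty$. Suppose that their packet measures $\mu_i$ converge weak-$*$ to a probability measure $\mu$ on $X$. Then for every $a\in H$
\[
h_\mu(a)\geq\frac{\hH(a)}{2(n-1)},
\]
where $\hH(a)$ is the entropy of $a$ for the Haar probability measure on $X$.
\end{theorem}

\begin{remark}
The main theorem of \cite[\S1]{Kh} has the same conclusion under two further hypotheses. The order attached to each $Y_i$ must be maximal, and the places where $B$ ramifies must contribute only $D_i^{o(1)}$ to $D_i$.
\end{remark}

\subsection{An Overview of the Proof}
The plan of the proof is that of \cite{ELMV09}. The idea of applying the product formula to a polynomial on double torus cosets, with $2$-transitivity controlling its zeros, is Khayutin's. Our contribution is a form of this polynomial for which each step takes a few lines.

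\paragraph{The invariant.}
Let $e_1,\dots,e_n$ be the primitive idempotents of $\K\otimes_\F\overline\F$. For $\lambda\in\G(\F)$ we consider
\[
\Delta(\lambda)=\prod_{i\neq j}\Trd(e_i\cdot\lambda e_j\lambda^{-1})\in\F.
\]
Each factor is an inner product, as in Linnik's argument. Under the Galois condition $\Delta(\lambda)$ vanishes only if $\lambda\in\T(\F)$.

\paragraph{Denominators.}
An inner product is at most the product of two lengths, so it suffices to bound the lengths of the idempotents. At every place their product is at most the local discriminant, up to a constant (Lemma \ref{lem:idem}). This lemma replaces the three local arguments of \cite{Kh}, and it is the reason why the two extra hypotheses are not needed.

\paragraph{Separation.}
Suppose that $\lambda\notin\T(\F)$ relates two points of $Y$ that stay close for $N$ steps of $a$. Then $\Delta(\lambda)$ is small at $\uhat$, and the product formula gives
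\[
1\ll D^{2(n-1)}e^{-2N\hH(a)}.
\]
So for $N\approx(n-1)\log D/\hH(a)$ a Bowen ball of length $N$ contains only one local piece of $Y$. Such a piece has mass at most $D^{-1/2+o(1)}$, and the theorem follows.

\subsection{Organization of the paper}
In \S\ref{sec:setting} we fix notation. In \S\ref{sec:invariant} we define $\Delta$, and in \S\ref{sec:local} we prove the separation theorem. These two sections contain the new argument.

The deduction of Theorem \ref{thm:main} uses the same two standard facts as \cite{Kh}, a volume bound and an entropy criterion. They are proved in \cite{ELMV11} for matrix algebras and in \cite{ELMV09} for real groups, respectively. For completeness we prove them in the generality we need, in \S\ref{sec:volume} and \S\ref{sec:entropy}. No result of \cite{Kh} is used.

\section{The General Setting}\label{sec:setting}

\subsection{Places and norms}
For a place $u$ of $\F$ let $|\cdot|_u$ be the normalized absolute value of $\F_u$, extended to $\overline{\F_u}$. At a complex place it is the square of the modulus, so the product formula holds. For finite $u$ let $\cO_u$ be the ring of integers of $\F_u$.

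Fix an $\cO_\F$-order $\Omega\subset B$, with completions $\Omega_u\subset B_u=B\otimes_\F\F_u$. For each $u$ fix an $\F_u$-basis of $B_u$. At a finite place we take an $\cO_u$-basis of $\Omega_u$. At an archimedean place we take any basis and declare it orthonormal. For $y\in B\otimes_\F\overline{\F_u}$ let $\|y\|_u$ be the maximum of $|\cdot|_u$ on the coordinates of $y$.

The group $\G$ acts on $B$ by inner automorphisms $\Ad_x$. A \emph{representative} of $x\in\G(k)$, for a field $k\supset\F$, is a unit $\tilde x$ of $B\otimes_\F k$ with $\Ad_x(y)=\tilde xy\tilde x^{-1}$. It exists by the Skolem--Noether theorem.

Implied constants may depend on the fixed data, on a given compact set and on $\varepsilon$. They never depend on $Y$ or on the time $N$. We write $c_u$ for constants of this kind that equal $1$ outside a finite set of places, this set also being independent of $Y$ and $N$. Their values may change from line to line.

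\subsection{Discriminant Data}\label{sec:disc}
Given $Y$, put $C_u=g_u^{-1}(\K\otimes_\F\F_u)g_u\subset B_u$. Choose a basis $r_1,\dots,r_n$ of $C_u$ as follows. If $u$ is finite, it is an $\cO_u$-basis of the order $\cR_u=C_u\cap\Omega_u$. If $u$ is archimedean, it is an orthonormal basis. Then
\begin{equation}\label{eq:disc}
D_u=\bigl|\det\bigl(\Trd(r_kr_l)\bigr)_{k,l}\bigr|_u^{-1},\qquad D=\prod_uD_u.
\end{equation}
This is the working definition of \cite[\S7]{Kh}. Other choices of archimedean inner products change $D$ by a bounded factor. We have $D_u\geq1$ at the finite places, with equality at almost all of them, and $D_u\gg1$ at the archimedean places.

\subsection{Bowen balls}\label{sec:bowen}
Fix $a\in H$. For a subset $\cU$ of $\G(\A)$ or $G_S$ and an integer $N\geq1$ put
\[
\cU^{(N)}=\cU\cap a^N\cU a^{-N}.
\]
The algebra $C_\uhat$ is the centralizer of $\mathbf{H}$, so it is the same for all $H$-invariant $Y$. Fix an isomorphism of $B\otimes_\F\overline{\F_\uhat}$ with the matrix algebra under which $C_\uhat$ is diagonal. Then $a$ has a representative $\tilde a=\diag(a_1,\dots,a_n)$, and the standard formula for the Haar entropy \cite[\S7]{EL} reads
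\begin{equation}\label{eq:haar}
\hH(a)=\frac12\sum_{i\neq j}\bigl|\log|a_i/a_j|_\uhat\bigr|.
\end{equation}

\section{A Trace Invariant of Double Torus Cosets}\label{sec:invariant}

\begin{definition}
Let $k\supset\F$ be a field and let $C\subset B\otimes_\F k$ be an \'etale subalgebra of dimension $n$. Let $e_1,\dots,e_n$ be the primitive idempotents of $C\otimes_k\overline k$. For $x\in\G(k)$ put
\[
\Delta_C(x)=\prod_{i\neq j}\Trd(e_i\cdot\Ad_xe_j).
\]
\end{definition}

The Galois group of $k$ permutes the factors, so $\Delta_C(x)\in k$. The value is unchanged when $k$ is extended. Since $\Trd$ is invariant under conjugation,
\begin{equation}\label{eq:invariance}
\Delta_C(t\,gxg^{-1}\,t')=\Delta_{g^{-1}Cg}(x)
\end{equation}
whenever $g,t,t'\in\G(k)$ and $t,t'$ centralize $C$. If we identify $B\otimes_\F\overline k$ with the matrix algebra so that the $e_i$ are the diagonal matrix units, then
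\begin{equation}\label{eq:entries}
\Delta_C(x)=\prod_{i\neq j}\tilde x_{ij}\,(\tilde x^{-1})_{ji}
\end{equation}
for any representative $\tilde x$ over $\overline k$.

\begin{lemma}\label{lem:nonzero}
Assume the Galois condition. If $\lambda\in\G(\F)$ and $\Delta_\K(\lambda)=0$, then $\lambda\in\T(\F)$.
\end{lemma}

\begin{proof}
Let $\tilde\lambda\in B^\times$ represent $\lambda$. By \eqref{eq:entries} we have $e_iye_j=0$ for some $y\in\{\tilde\lambda,\tilde\lambda^{-1}\}$ and some $i\neq j$. The group $\Gal(\overline\F/\F)$ fixes $y$ and permutes the idempotents $2$-transitively. Hence $e_iye_j=0$ for all $i\neq j$. Thus $y$ is diagonal, and $\lambda$ centralizes $\K$.
\end{proof}

\begin{remark}
In terms of the generators $\Psi_\sigma$ of \cite{Kh} one has $\Delta(x)=\prod_{k=1}^{n-1}\Psi_{\sigma^k}(x)\Psi_{\sigma^k}(x^{-1})$ for any $n$-cycle $\sigma$. What simplifies the proof is that this particular product regroups into traces.
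\end{remark}

\section{Local Bounds and Separation}\label{sec:local}

\subsection{The size of the idempotents}

\begin{lemma}\label{lem:idem}
Let $u$ be any place, and let $e_1,\dots,e_n$ be the primitive idempotents of $C_u\otimes_{\F_u}\overline{\F_u}$. Then
\[
\prod_{i=1}^n\|e_i\|_u\leq c_uD_u.
\]
\end{lemma}

\begin{proof}
Write the basis of \S\ref{sec:disc} as $r_k=\sum_im_{ki}e_i$. Then $r_kr_l=\sum_im_{ki}m_{li}e_i$. So for every linear functional $\ell$ on $B\otimes_\F\overline{\F_u}$,
\begin{equation}\label{eq:det}
\det\bigl(\ell(r_kr_l)\bigr)_{k,l}=\det(m_{ki})^2\,\prod_{i=1}^n\ell(e_i).
\end{equation}
Taking $\ell=\Trd$ shows that $|\det(m_{ki})|_u^2=D_u^{-1}$.

Now regard \eqref{eq:det} as an identity of polynomials in the coordinates of $\ell$. Define the norm of a polynomial to be the maximum of $|\cdot|_u$ on its coefficients, so that the linear form $\ell\mapsto\ell(y)$ has norm $\|y\|_u$. The left side of \eqref{eq:det} has norm at most $c_u$, because the $r_kr_l$ lie in $\Omega_u$ if $u$ is finite and are bounded otherwise.

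If $u$ is finite, the norm is multiplicative by Gauss's lemma. If $u$ is archimedean, a product of $n$ linear forms of norm $1$ is nonzero, so by compactness its norm is $\gg1$. In both cases the right side of \eqref{eq:det} has norm at least $c_u^{-1}D_u^{-1}\prod_i\|e_i\|_u$.
\end{proof}

\begin{remark}
Identity \eqref{eq:det} is the classical computation behind Dedekind's factorization of an abelian group determinant. At a finite place the lemma is a form of the known bound for the conductor of an order by the square of its index; see \cite[IV, \S11]{Serre} for curves.
\end{remark}

\begin{corollary}\label{cor:denom}
Let $\cU\subset\G(\A)$ be compact. For all $b\in\cU$ and all places $u$,
\[
|\Delta_{C_u}(b_u)|_u\leq c_uD_u^{2(n-1)}.
\]
\end{corollary}

\begin{proof}
Consider the bilinear form $(y,z)\mapsto\Trd(y\cdot\Ad_{b_u}z)$ in the fixed basis of $B_u$. Its matrix is bounded uniformly in $b\in\cU$, and it is integral outside a finite set of places depending only on $\cU$. Hence $|\Trd(e_i\cdot\Ad_{b_u}e_j)|_u\leq c_u\|e_i\|_u\|e_j\|_u$. Multiply over $i\neq j$ and apply Lemma \ref{lem:idem}.
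\end{proof}

\subsection{The invariant on a Bowen ball}

\begin{lemma}\label{lem:decay}
Let $\cU\subset\G(\A)$ be compact and let $Y$ be $H$-invariant. For all $b\in\cU^{(N)}$,
\[
|\Delta_{C_\uhat}(b_\uhat)|_\uhat\ll e^{-2N\hH(a)}.
\]
\end{lemma}

\begin{proof}
Use the matrix coordinates of \S\ref{sec:bowen}, and represent $b_\uhat$ by a matrix $x$ of determinant $1$. Both $x$ and $\tilde a^{-N}x\tilde a^N$ have determinant $1$ and represent points of a fixed compact set. The function $\max_{i,j}|x_{ij}|_\uhat^n/|\det x|_\uhat$ is continuous on the projective group, so both matrices have bounded entries. So do their inverses. Therefore
\[
|x_{ij}|_\uhat\ll\min\bigl(1,|a_i/a_j|_\uhat^N\bigr),\qquad
|(x^{-1})_{ji}|_\uhat\ll\min\bigl(1,|a_j/a_i|_\uhat^N\bigr).
\]
The product of the two bounds is $\exp\bigl(-N\bigl|\log|a_i/a_j|_\uhat\bigr|\bigr)$. Now use \eqref{eq:entries} and \eqref{eq:haar}.
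\end{proof}

\subsection{Small Bowen balls}

\begin{theorem}\label{thm:sep}
For every compact $\cU\subset\G(\A)$ there is a constant $\kappa$ with the following property. If $Y$ is $H$-invariant and satisfies the Galois condition, and
\begin{equation}\label{eq:time}
N\hH(a)>(n-1)\log D+\kappa,
\end{equation}
then $\G(\F)\cap\T(\A)\,g\,\cU^{(N)}g^{-1}\,\T(\A)\subset\T(\F)$.
\end{theorem}

\begin{proof}
Let $\lambda=t\,gbg^{-1}\,t'\in\G(\F)$ with $t,t'\in\T(\A)$ and $b\in\cU^{(N)}$. By \eqref{eq:invariance}, the number $\Delta_\K(\lambda)\in\F$ equals $\Delta_{C_u}(b_u)$ in every $\F_u$. Apply Lemma \ref{lem:decay} at $\uhat$ and Corollary \ref{cor:denom} elsewhere. Since $D_\uhat\gg1$, we obtain
\[
\prod_u|\Delta_\K(\lambda)|_u\ll D^{2(n-1)}e^{-2N\hH(a)}<e^{-2\kappa}.
\]
For large $\kappa$ the left side is less than $1$. Then $\Delta_\K(\lambda)=0$ by the product formula, and Lemma \ref{lem:nonzero} applies.
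\end{proof}

\section{The Volume of a Homogeneous Toral Set}\label{sec:volume}

The next proposition extends one half of \cite[Theorem 4.8]{ELMV11} to all the groups $\G$ above.

\begin{proposition}\label{prop:volume}
Let $\cU\subset\G(\A)$ be compact and let $\varepsilon>0$. The image of $\T(\A)\cap g\,\cU g^{-1}$ in $[\T]$ has $m_\T$-measure $\ll D^{-1/2+\varepsilon}$.
\end{proposition}

We use three classical theorems. Write $\Nr$ for the norm from $\K$ to $\F$, $d_\K$ for the discriminant of $\K$, and $\rho_\K$ for the residue of $\zeta_\K$ at $1$.
\begin{enumerate}
\item \emph{The class number formula} \cite[Ch.~XIV]{Lang}. Let $\prod_udt_u$ be the Haar measure on $\A_\K$ for which $\A_\K/\K$ has volume $1$. Let $z_u$ be the value at $1$ of the Euler factors of $\zeta_\K$ above $u$, with $z_u=1$ for archimedean $u$. Define a Haar measure on $\A_\K^\times$ by $\nu=\prod_u\nu_u$, where $d\nu_u=z_u|\Nr t_u|_u^{-1}dt_u$. Then the set $\{1\leq|t|\leq2\}\subset\K^\times\backslash\A_\K^\times$ has measure $\rho_\K\log2$.
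\item \emph{The Brauer--Siegel theorem} \cite{Brauer}. For fields of fixed degree, $\rho_\K\gg|d_\K|^{-\varepsilon}$.
\item \emph{Tate's theorem on the norm principle} \cite[\S6.3]{PR}. Let $\mathfrak{G}\leq S_n$ be the Galois group of the normal closure of $\K/\F$. The group $(\F^\times\cap\Nr\A_\K^\times)/\Nr\K^\times$ is dual to a subgroup of the finite group $H^2(\mathfrak{G},\mathbb{Z}^n/\mathbb{Z}(1,\dots,1))$. Its order is therefore bounded in terms of $n$.
\end{enumerate}

\begin{proof}[Proof of Proposition \ref{prop:volume}]
Identify $\K\otimes_\F\F_u$ with $C_u$ by $t\mapsto g_u^{-1}tg_u$. Let $\omega$ be the number of finite places with $D_u>1$. At the other finite places $\cR_u$ is the maximal order and is unramified. Since $\prod_{u<\infty}D_u\ll D$, we have $|d_\K|\ll D$, and $c^\omega\ll D^\varepsilon$ for every fixed $c$.

Call $\cB=\prod_u\cB_u$ a \emph{box} if each $\cB_u\subset B_u^\times$ is compact, $\cB_u\Omega_u^\times=\cB_u$ for all finite $u$, and $\cB_u=\Omega_u^\times$ for almost all $u$. Put $W(\cB)=\prod_u(C_u\cap\cB_u)\subset\A_\K^\times$.

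\paragraph{The measure of a box.}
We claim that $\nu(W(\cB))\ll D^{-1/2+\varepsilon}$. Choose an $\F$-basis of $\K$, with discriminant $d\in\F^\times$. Take for $dt_u$ the product measure in these coordinates, using fixed Haar measures on the fields $\F_u$ that give $\A/\F$ and every $\cO_u$ volume $1$. By \eqref{eq:disc}, the change of basis to $r_1,\dots,r_n$ has determinant of absolute value $(D_u|d|_u)^{-1/2}$. An element $t$ of $C_u\cap\cB_u$ has coordinates of size at most $c_u$ in the basis $r_k$, and $|\Nr t|_u^{-1}\leq c_u$. Hence
\[
\nu_u(C_u\cap\cB_u)\leq c_uz_u(D_u|d|_u)^{-1/2},\qquad z_u\leq2^n.
\]
If $D_u=1$ and $\cB_u=\Omega_u^\times$, the factor $z_u$ can be dropped, because $C_u\cap\cB_u=\cR_u^\times$ fills a proportion $z_u^{-1}$ of $\cR_u$. Multiplying over $u$ gives $\nu(W(\cB))\ll2^{n\omega}D^{-1/2}$, which proves the claim.

\paragraph{The adjoint torus.}
Let $m_A$ be the Haar probability measure on the compact group $A=\K^\times\A^\times\backslash\A_\K^\times$, and let $\overline W\subset A$ be the image of $W(\cB)$. The measure $m_A$ is the image of the normalized measure on the set in (1). Suppose that a point of that set is represented by $zw$ with $z\in\A^\times$ and $w\in W(\cB)$. Then $|w|\asymp1$, so $|z|\asymp1$, and modulo $\F^\times$ the idele $z$ lies in a fixed compact set. So the point is represented by an element of $W(\cB')$, for a fixed larger box $\cB'$. By (1), (2) and the claim,
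\begin{equation}\label{eq:adjoint}
m_A(\overline W)\ll\rho_\K^{-1}\,\nu(W(\cB'))\ll D^{-1/2+\varepsilon}.
\end{equation}

\paragraph{The isogeny.}
Choose $\cB$ to contain a representative of every element of $\cU$. Let $Q$ be the image of $[\T]$ in $A$, and let $J$ be the image of $\widehat\cR^\times=\prod_{u<\infty}\cR_u^\times$. The measure to be estimated is at most $m_Q(\overline W)$, where $m_Q$ is the Haar probability measure of $Q$. Since $\overline W$ is $J$-invariant,
\[
m_Q(\overline W)=m_{QJ}(\overline W)\leq[A:QJ]\,m_A(\overline W).
\]
By \eqref{eq:adjoint} it remains to show that $[A:QJ]\ll D^\varepsilon$.

The ideles of norm $1$ map into $Q$, through $\mathbf{SL}_1(B)\to\G$. Put $V=(\A^\times)^n\Nr\widehat\cR^\times$, where $(\A^\times)^n$ is the group of $n$th powers. Taking norms gives
\[
[A:QJ]\leq[\Nr\A_\K^\times:V\Nr\K^\times]
\leq[\A^\times:V\F^\times]\cdot[\F^\times\cap\Nr\A_\K^\times:\Nr\K^\times].
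\]
The last index is bounded by (3). At a finite place with $D_u=1$ we have $\Nr\cR_u^\times=\cO_u^\times$. At each of the $\omega$ other finite places, the $n$th powers have index at most $n/|n|_u$ in $\cO_u^\times$. As the narrow class group of $\F$ is finite, $[\A^\times:V\F^\times]\ll n^\omega\ll D^\varepsilon$.
\end{proof}

\section{Lower Bound for Asymptotic Entropy}\label{sec:entropy}

\subsection{From Bowen balls to entropy}
The following is a variant of \cite[Proposition 3.2]{ELMV09}, and the proof follows the same idea.

\begin{proposition}\label{prop:entropy}
Let $\mu_i$ be $a$-invariant probability measures on $X$ converging weak-$*$ to a probability measure $\mu$. Let $U\subset G_S$ be a compact neighborhood of the identity, let $\eta>0$, and let $N_i\to\infty$. Suppose that for all large $i$ and $\mu_i$-almost every $x$,
\[
\mu_i\bigl(xU^{(N_i)}\bigr)\leq e^{-\eta N_i}.
\]
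Then $h_\mu(a)\geq\eta$.
\end{proposition}

\begin{proof}
Embed $G_S$ in a matrix algebra over $\prod_{u\in S}\F_u$ with an operator norm. Put $O_r=\{x\in G_S:\|x-1\|\leq r\}$ and $L=\|a\|\|a^{-1}\|$. Call a Borel set $E\subset G_S$ \emph{$r$-small} if $E^{-1}E\subset O_r$. If $E$ is $r$-small, then $Ea$ is $Lr$-small.

There is a number $M$ such that, for every $r\leq1/(2L)$, each $Lr$-small set is a union of at most $M$ sets that are $r$-small. Indeed, such a set has a left translate inside $O_{Lr}$, and there $\|x^{-1}y-1\|\leq2\|x-y\|$. It remains to cover a ball of radius $Lr$ in the matrix algebra by boundedly many sets of diameter $r/2$.

\paragraph{The partition.}
Fix $0<\delta<1$ and a relatively compact open set $X_\delta\subset X$ with $\mu(X_\delta)>1-\delta$. Choose $r\leq1/(2L)$ so that $O_r\subset U$ and $b\mapsto xb$ is injective on $O_{Lr}$ for every $x\in X_\delta$. Choose a partition $\cP=\{P_0,\dots,P_s\}$ of $X$ with $\mu$-null boundaries such that $\mu(P_0)<\delta$, and such that each $P_j$ with $j\geq1$ lies in $X_\delta$ and is the image of an $r$-small set. Write $\cP_q=\bigvee_{k=0}^{q-1}\cP a^{-k}$.

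\paragraph{The mass of an atom.}
Let $N=N_i$, and let $P=\bigcap_{k=0}^NP_{j_k}a^{-k}$ with $j_0\neq0$. Then $P$ is the image of an $r$-small set $E$. For $k=1,\dots,N$ in turn, we subdivide $E$ so that $E'a^k$ is $r$-small for every piece $E'$. After step $k-1$ the sets $E'a^k$ are $Lr$-small. If $j_k=0$, we cut each piece into at most $M$ pieces. If $j_k\neq0$, no cut is needed. Indeed, for $x,y\in E'a^k$ we have $\Gamma y=\Gamma xb$ with $b\in O_r$, and also $x^{-1}y\in O_{Lr}$, so $x^{-1}y=b$ by injectivity.

Each final piece satisfies $E'^{-1}E'\subset U^{(N)}$. Its image in $X$ therefore lies in $xU^{(N)}$ for any point $x$ of that image. It follows that
\[
\mu_i(P)\leq M^{\#\{1\leq k\leq N\,:\,j_k=0\}}\,e^{-\eta N}.
\]

\paragraph{Passing to the limit.}
For atoms with $j_0=0$ we use $\mu_i(P)\leq1$. Integrating $-\log\mu_i(P)$ and using the invariance of $\mu_i$ gives
\[
\mathrm{H}_{\mu_i}(\cP_{N+1})\geq\bigl(1-\mu_i(P_0)\bigr)\eta N-\mu_i(P_0)N\log M.
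\]
For fixed $q$, subadditivity bounds the left side by $\lceil(N+1)/q\rceil\,\mathrm{H}_{\mu_i}(\cP_q)$. The atoms of $\cP_q$ have $\mu$-null boundaries and no mass escapes, so their $\mu_i$-measures converge to their $\mu$-measures. Dividing by $N$ and letting $i\to\infty$, we get
\[
\tfrac1q\mathrm{H}_\mu(\cP_q)\geq(1-\delta)\eta-\delta\log M.
\]
Let $q\to\infty$ and then $\delta\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
We may assume $\hH(a)>0$. Fix a compact identity neighborhood $U\subset G_S$ and put $\cU=U\times K^S$, so that $\cU^{(N)}=U^{(N)}\times K^S$. Let $N_i$ be the least positive integer satisfying \eqref{eq:time} for $Y_i=\G(\F)\T_i(\A)g_i$. Then
\[
\log D_i=\frac{N_i\hH(a)}{n-1}+O(1),
\]
and in particular $N_i\to\infty$.

Let $x\in X$ be the image of $t_0g_i$ with $t_0\in\T_i(\A)$. Suppose that $t\in\T_i(\A)$ and that $tg_i$ maps into $xU^{(N_i)}$. Then $\lambda tg_i=t_0g_ib$ for some $\lambda\in\G(\F)$ and $b\in\cU^{(N_i)}$. By Theorem \ref{thm:sep}, $\lambda\in\T_i(\F)$. Hence
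\[
t_0^{-1}\lambda t=g_ibg_i^{-1}\in\T_i(\A)\cap g_i\,\cU g_i^{-1}.
\]
So the class of $t$ in $[\T_i]$ lies in the translate by $t_0$ of the set in Proposition \ref{prop:volume}. For every $\varepsilon>0$ this gives
\[
\mu_i\bigl(xU^{(N_i)}\bigr)\ll D_i^{-1/2+\varepsilon}\ll\exp\Bigl(-\bigl(\tfrac12-\varepsilon\bigr)\frac{\hH(a)}{n-1}N_i\Bigr),
\]
uniformly for $x$ in the packet. The measures $\mu_i$ are $a$-invariant because the $Y_i$ are $H$-invariant. Thus Proposition \ref{prop:entropy} applies with every positive $\eta<\hH(a)/(2(n-1))$, and the theorem follows. \qed

\end{document}
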